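# Token Auctions with Real Bids and a Single Random Seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the token auction of Dütting, Mirrokni, Paes Leme, Xu and Zuo, agents bid to influence the next token of a jointly generated text. Their revelation principle, stated for rational bids, reduces the design problem to monotone aggregation. We determine exactly when this reduction holds for real bids. For Borel mechanisms, we show that it always holds for the output distribution at almost every bid profile. We then prove that one random seed gives critical bids to all agents at once, for a class of rules containing every monotone rule and the non-monotone log-linear rule. This sampler changes its token at most twice as often as a stable sampler, and the factor two is optimal.

## 1 Introduction

When several advertisers share one piece of generated text, the platform must decide how much each one's language model counts and what each one pays. Dütting et al. [2024] proposed doing this token by token, and proved two theorems. Their *revelation principle* (Theorem 3.5) says that a mechanism with two natural incentive properties becomes monotone once its bids are relabeled. Their *stable sampling* theorem (Theorem 3.12) says that a monotone rule can be sampled so that, as one agent raises her bid, the token changes at most once. The bid at which it changes serves as a second price.

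Each theorem has a restriction. The first uses the countability of the rational bids. The second builds a different sampler for each agent and each profile of opposing bids, although the platform publishes only one token.

For example, take three advertisers and the tokens *beach*, *flight* and *hotel*. Each advertiser's model rejects a different token and is uniform on the other two. We will see that no sampler for the bid-weighted mixture of these models is stable for all three advertisers. Nevertheless, one sampler gives all three a second price.

### 1.1 Challenges

- **Uncountably Many Ties.** Each opposing profile ranks an agent's bids by a real number, her payment. The combined ranking need not fit on the real line.
- **Payments of Others.** Two bids with the same effect on the text may have different effects on a rival's payment. A relabeling must keep them apart.
- **Unused Bids.** A relabeling leaves holes in the bid space. They must be filled monotonically for agents whose preferences differ.
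- **One Token for All Agents.** Dütting et al. show that a sampler stable for everyone need not exist.

### 1.2 Our Contributions

**An Exact Revelation Principle.** We allow each agent her own closed partial order. Theorem 3.3 gives two conditions that are together necessary and sufficient for a real-bid mechanism to be equivalent to one with a monotone aggregation function. If the output cannot jump at no cost, the theorem also characterizes when payment monotonicity can be kept at all bids. Examples show that these requirements cannot be dropped.

**A Principle without Side Conditions.** Every Borel mechanism with the two incentive properties has, after relabeling, the same output distribution as a monotone mechanism at almost every bid profile (Theorem 3.10). This statement concerns the output only.

**Second Prices from One Seed.** Gumbel-max sampling gives a critical bid to every agent, against all opposing bids and for every seed, if and only if the rule is *odds-monotone* (Theorem 4.3). This class contains all monotone rules. It also contains the log-linear rule, which the payment rule of Dütting et al. does not cover.

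**Optimality.** With one seed, the token may also change away from the critical bid. The total probability of a change is at most twice that of a stable sampler. With $n$ agents and token set $T$, no rule that follows an overwhelming bidder can guarantee a factor below $2-2/\min(n,|T|)$ (Theorem 4.5).

### 1.3 Additional Related Work

**Token Auctions.** The closest work is Section 8.4 of Woodruff et al. [2026], which extends both theorems to real bids under additional assumptions. Their revelation principle represents the ranking of bids by a real utility and then applies a monotone extension lemma. Our sufficiency proof follows the same two steps. What we add is the exact characterization, the obstructions caused by payments, and the almost-everywhere theorem. Their stable sampler uses Lebesgue–Stieltjes measures and right-continuity; Proposition 4.6 needs no continuity. Soumalias et al. [2024] and Liu et al. [2026] design truthful mechanisms in different models, where agents report rewards or continuation values.

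**Orders.** Representing orders by real numbers, and the lexicographic obstruction to doing so, go back to Debreu [1954]. We adapt the word "bossy" from Satterthwaite and Sonnenschein [1981].

**Couplings.** Gumbel-max sampling is classical. The two-token comparison in our proof is its *counterfactual stability*, observed by Oberst and Sontag [2019]. Simultaneous couplings that lose a factor two appear in Kleinberg and Tardos [2002]. The bound for the Gumbel coupling is proved by Angel and Spinka [2019] and by Daliri et al. [2024]. Our lower bound uses a family of distributions from Angel and Spinka. Our contribution here is the connection to critical bids, and a lower bound that holds even though only unilateral bid changes are constrained.

## 2 Preliminaries

### 2.1 Preferences

Let $T$ be a finite set of tokens and $\Delta(T)$ the set of distributions on it. Write $d(x,y)=\frac12\|x-y\|_1$. Agent $i\in[n]$ has a preferred distribution $p_i$. We fix the profile $p$ and omit it from the notation. As in Dütting et al., relabelings may depend on $p$.

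Agent $i$ has a partial order $\succeq_i$ on $\Delta(T)$. Throughout, it is *closed*: the set $\{(x,y):x\succeq_i y\}$ is closed. The main example is the *robust preference* of Dütting et al., in which $x\succeq_i y$ when $x_t$ lies weakly between $y_t$ and $p_i(t)$ for every $t$.

### 2.2 Token Auctions

Let $\mathbb R_+=[0,\infty)$. A mechanism $\mathcal M=\langle q,z\rangle$ consists of an aggregation function $q:\mathbb R_+^n\to\Delta(T)$ and a payment function $z:\mathbb R_+^n\to\mathbb R^n$. A *line* of agent $i$ is obtained by fixing $b_{-i}$ and varying her bid $a$. On a given line we write $q(a)$ and $z_i(a)$. The next definition is that of Dütting et al., with real bids.

**Definition 2.1.**

1. $\mathcal M$ is *payment monotone* if, on each line of each agent $i$, we have $z_i(a)\ge z_i(a')\iff q(a)\succeq_i q(a')$.
2. $\mathcal M$ is *consistent* if $q(a)\succ_i q(a')$ on one line of $i$ implies $q(a)\succeq_i q(a')$ on all lines of $i$.
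3. $q$ is *monotone* if $a\ge a'$ implies $q(a)\succeq_i q(a')$ on each line of each agent $i$. We then also call $\mathcal M$ monotone.
4. $\mathcal M$ is *strategically equivalent* to $\langle\tilde q,\tilde z\rangle$ if there are maps $\pi_i:\mathbb R_+\to\mathbb R_+$ with $q=\tilde q\circ\pi$ and $z=\tilde z\circ\pi$, where $\pi(b)=(\pi_1(b_1),\dots,\pi_n(b_n))$.

## 3 The Revelation Principle for Real Bids

In this section $\mathcal M$ is consistent and payment monotone. We first rank the bids, and then ask when the ranking can be realized by real numbers.

### 3.1 Ranking the Bids

Write $a\sqsubseteq_i a'$ if $q(a')\succeq_i q(a)$ on all lines of $i$. This relation is transitive. It is also complete: payment monotonicity makes the two distributions comparable on every line, and consistency forbids strict comparisons in both directions. By antisymmetry, two bids are equivalent exactly when they give the same distribution on every line of $i$. We call the equivalence classes simply *classes*.

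**Definition 3.1 (Separation and Bossiness).** Agent $i$ is *countably separated* if there is a countable set $D_i$ of opposing profiles such that any two bids in different classes give different distributions against some member of $D_i$. A class is *bossy* if it contains bids $a,a'$ with $z(a,b_{-i})\ne z(a',b_{-i})$ for some $b_{-i}$.

An agent's own payment is constant on a class, so bossiness concerns the payments of others.

**Definition 3.2 (Free Jumps).** $\mathcal M$ has *no free jumps* if, on each line of each agent $i$, $z_i(a_k)\uparrow z_i(a)$ implies $q(a_k)\to q(a)$.

### 3.2 Monotone Aggregation Functions

**Theorem 3.3 (Exact Revelation Principle).** *Let $\mathcal M$ be consistent and payment monotone, and consider the following conditions.*

- *(C1) Every agent is countably separated.*
- *(C2) Every agent has at most countably many bossy classes.*
- *(C3) Each $z_i$ is bounded below on each line of $i$.*

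*Then:*

*(a) $\mathcal M$ is strategically equivalent to a monotone mechanism if and only if (C1) and (C2) hold.*

*(b) If $\mathcal M$ has no free jumps, it is strategically equivalent to a monotone and payment-monotone mechanism if and only if (C1)–(C3) hold.*

*(c) If (C1)–(C3) hold, then for every $\varepsilon>0$ there is a monotone and payment-monotone mechanism that, after relabeling, reproduces $q$ exactly and every payment to within $\varepsilon$.*

With countably many bids, (C1) and (C2) are automatic, which is why they do not arise for rational bids.

The proof uses two extension lemmas. Call a nonempty set $S\subseteq\mathbb R_+$ *normalized* if $\inf S=0$ and $S$ is unbounded or has a maximum. Any nonempty bounded set of reals can be normalized by a continuous strictly increasing map: apply $x\mapsto 1/(\sup S-x)$ if the supremum is not attained, and then translate.

**Lemma 3.4.** *Let $S_1,\dots,S_n$ be normalized. Every monotone function $\prod_i S_i\to\Delta(T)$ has a monotone extension $\tilde q$ to $\mathbb R_+^n$ with the following property. Fix $i$ and $b_{-i}\in S_{-i}$, and let $C=\tilde q(S_i,b_{-i})$. Then each $\tilde q(x,b_{-i})$ lies $\succeq_i$-below some element of $C$. It is also the limit of a sequence in $C$ that is nondecreasing if $x>0$ and nonincreasing if $x=0$.*

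**Lemma 3.5.** *On such a line, let $P:C\to\mathbb R$ be strictly increasing and bounded below. Then $P$ has a nondecreasing extension to the chain $C'=\tilde q(\mathbb R_+,b_{-i})$. If $P(e_k)\uparrow P(e)$ implies $e_k\to e$ for all $e_k,e\in C$, the extension can be taken strictly increasing.*

The proofs are in Appendix A, which also derives the following special case.

**Corollary 3.6.** *Suppose $q$ is continuous in each bid separately and payments are nonnegative. Then $\mathcal M$ is strategically equivalent to a monotone and payment-monotone mechanism if and only if (C2) holds.*

We next give three examples. Each has two tokens and two agents with robust preferences and $p_1=p_2=(1,0)$. We identify a distribution with the probability of the first token, so both agents have the usual order on $[0,1]$. All three mechanisms are consistent and payment monotone, and have nonnegative payments.

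**Example 3.7 (Ties).** Let $v$ be the fractional part of $b_1$. Put $q=1$ if $v+b_2>1$, or if $v+b_2=1$ and $b_1\ge1$. Put $q=0$ otherwise, and let $z_1=z_2=q$. There are no bossy classes and no free jumps. For $v\in[0,1)$, the bids $v$ and $1+v$ are distinguished only by $b_2=1-v$. Hence (C1) fails.

**Example 3.8 (Bossy Bids).** Let $q=z_1=1/(1+(b_1-1)^2)$ and $z_2=b_1$. This mechanism is smooth and satisfies (C1). Every class $\{1-x,1+x\}$ with $0<x\le1$ is bossy, so (C2) fails.

**Example 3.9 (Free Jumps).** Let $x=\min(b_1,2)$ for $b_1\neq1$, and $x=0$ for $b_1=1$. Let $z_2=q$, and define $(q,z_1)$ by the table.

| | $x<1$ | $x>1$ |
|---|---|---|
| $b_2=0$ | $(x/4,\ x)$ | $(1/2,\ 1)$ |
| $b_2>0$ | $(1/4,\ 1)$ | $(x/2,\ x)$ |

Conditions (C1)–(C3) hold. Suppose an equivalent mechanism is monotone and payment monotone. Then $\pi_2(0)<\pi_2(1)$, and some real $g$ lies weakly between the labels of the bids with $x<1$ and those with $x>1$. Against both $\pi_2(0)$ and $\pi_2(1)$, agent 1's payment at $g$ is squeezed to exactly $1$. Payment monotonicity then gives $\tilde q(g,\pi_2(0))=1/2$ and $\tilde q(g,\pi_2(1))=1/4$. This contradicts monotonicity for agent 2, so part (b) needs its hypothesis.

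In the last two examples the preferences are identical, complete and continuous, and the ranking of bids has a real representation. These properties alone therefore do not give the revelation principle.

Closedness cannot be dropped either. Take one agent with the usual order on $(0,1]$, make $0$ incomparable to all other points, and let $q=z=1/(1+b)$. A monotone $\tilde q$ would need $\tilde q(0)$ to lie below every $q(b)$, which is impossible. This example works with rational bids too, so the compactness step of Dütting et al. tacitly needs such a hypothesis.

### 3.3 Almost Every Bid Profile

In Example 3.7 the trouble is confined to ties, which form a null set. For the output distribution, this is always so.

**Theorem 3.10 (Almost-Everywhere Revelation Principle).** *Let $\mathcal M$ be consistent, payment monotone and Borel measurable. Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ be a product of Borel probability measures on $\mathbb R_+$. There are Borel maps $\pi_i$ and a monotone, payment-monotone mechanism $\langle\tilde q,\tilde z\rangle$ such that $q(b)=\tilde q(\pi(b))$ for $\mu$-almost every $b$.*

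Taking each $\mu_i$ to have a positive density gives equality Lebesgue-almost everywhere. One relabeling then serves every bid distribution that has a density, including correlated ones. The proof is in Appendix A.

## 4 Second Price Payment Rules from One Seed

We now assume robust preferences. On a line of agent $i$, define the undersampled and oversampled tokens as Dütting et al. do:
$$T_+=\{t:q_t(0)\le p_i(t)\},\qquad T_-=T\setminus T_+,\qquad Q(a)=\sum_{t\in T_+}q_t(a).$$
Suppose $q$ is monotone and $a\le a'$. Then $q_t(a)$ lies between $q_t(0)$ and $p_i(t)$, and $q_t(a')$ lies between $q_t(a)$ and $p_i(t)$. Hence
$$q_t(a)\le q_t(a')\le p_i(t)\ \ (t\in T_+),\qquad q_t(a)\ge q_t(a')\ge p_i(t)\ \ (t\in T_-).\tag{1}$$

### 4.1 Critical Bids

An *implementation* of $q$ is a map $\sigma(b,r)\in T$, where the seed $r$ is drawn independently of the bids, such that $\sigma(b,r)$ has law $q(b)$ for every $b$.

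**Definition 4.1.** Fix a line.

- $\sigma$ has *critical bids* if, for every $r$, the set $\{a:\sigma(a,r)\in T_+\}$ is upward closed. Its infimum $\theta(r)\in[0,\infty]$ is the critical bid.
- $\sigma$ is *stable* if, in addition, $\sigma(\cdot,r)$ takes at most one value in each of $T_+$ and $T_-$.
- $\sigma$ has *stretch* $\alpha$ if $\Pr[\sigma(a,r)\ne\sigma(a',r)]\le\alpha\, d(q(a),q(a'))$ for all $a,a'$.

A stable implementation has stretch $1$, since its token changes with probability $|Q(a)-Q(a')|$. Dütting et al. also require the bid $\theta(r)$ itself to yield a token in $T_+$. That forces $q$ to be right-continuous, so we let this tie go either way.

**Definition 4.2 (Odds Monotonicity).** $q$ is *odds-monotone* if, on every line,
$$q_u(a')\,q_o(a)\ge q_u(a)\,q_o(a')\qquad\text{for all } a\le a',\ u\in T_+,\ o\in T_-.$$

By (1), every monotone rule is odds-monotone. The converse fails. Consider the log-linear rule
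$$q_t(b)\propto\prod_j p_j(t)^{b_j/\sum_k b_k},$$
where the $p_j$ have full support and the value at $b=0$ is arbitrary. It is not monotone in general [Dütting et al., Example 3.9]. If $B=\sum_{j\ne i}b_j>0$, then
$$q_t(a)\propto q_t(0)\left(\frac{p_i(t)}{q_t(0)}\right)^{a/(a+B)}.$$
The base is at least $1$ on $T_+$ and less than $1$ on $T_-$, so $q_u(a)/q_o(a)$ is nondecreasing. If $B=0$, then $q(a)=p_i$ for $a>0$, and (1) holds on the line. So the rule is odds-monotone.

The *Gumbel-max implementation* draws independent standard exponential variables $r=(r_t)_{t\in T}\in(0,\infty)^T$ and outputs
$$\sigma^*(b,r)=\arg\max_{t\in T}\ q_t(b)/r_t .$$
Ties are broken by a fixed order on $T$.

**Theorem 4.3 (Universal Critical Bids).** *For every $q$, the map $\sigma^*$ is an implementation with stretch $2$ on all lines. It has critical bids on all lines of all agents if and only if $q$ is odds-monotone.*

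No continuity is assumed, and sampling needs only the one distribution $q(b)$. The proof is in Appendix B.

### 4.2 The Payment Rule

Charge agent $i$ her critical bid if the sampled token lies in her set $T_+$, and nothing otherwise. All charges are computed from the same seed and the same token.

**Proposition 4.4.** *Let $q$ be odds-monotone. Fix a line of an agent who values tokens in $T_+$ at $v\ge0$ and other tokens at $0$. For every seed, bidding $v$ maximizes her value minus her payment. Her expected payment is*
$$z_i(b_i)=\int_0^{b_i}\big[Q(b_i)-Q(a)\big]\,da .$$
*If $q$ is monotone, this equals $\int_0^{b_i}\big[d(q(a),p_i)-d(q(b_i),p_i)\big]\,da$.*

*Proof.* Every bid gives utility $0$ or $v-\theta$. The bid $v$ gives $v-\theta$ when $v>\theta$, and $0$ when $v\le\theta$. It is therefore optimal.

Let $X=\mathbf 1\{\sigma^*(b_i,r)\in T_+\}$. If $X=1$ then $\theta\le b_i$, and if $X=0$ then $\theta\ge b_i$. In both cases the payment is $\int_0^{b_i}(X-\mathbf 1\{\theta<a\})\,da$. We have $\Pr[\theta<a]\le Q(a)\le\Pr[\theta\le a]$, with equality for all but countably many $a$. Taking expectations gives the first formula. For monotone $q$, (1) gives $d(q(a),p_i)=p_i(T_+)-Q(a)$, which yields the second. ∎

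For monotone rules this is the expected payment in Proposition 3.13 of Dütting et al. (where the two distances are printed in the opposite order). Sharing the seed thus changes no expected payment.

Combining this with Theorem 3.10, every Borel, consistent and payment-monotone mechanism has, after relabeling and almost everywhere, the output distribution of a lottery over deterministic critical-bid auctions.

### 4.3 Limits of Stability

Call $q$ *responsive* if $q(a)\to p_i$ as $a\to\infty$ on every line of every agent $i$. The linear rule $\sum_i b_ip_i/\sum_i b_i$ and the log-linear rule are both responsive.

**Theorem 4.5.** *Let $m=\min(n,|T|)\ge3$ and $\alpha<2-2/m$. There is a profile $p$ of full-support distributions for which no responsive aggregation function has an implementation with stretch $\alpha$ on all lines.*

Thus the constant $2$ in Theorem 4.3 is best possible. Taking $\alpha=1$ also strengthens Appendix C of Dütting et al., which rules out universal stability for two specially constructed rules. With at least three agents and three tokens, it fails for *every* responsive rule.

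On a single line, exact stability is always available.

**Proposition 4.6.** *A monotone aggregation function has a stable implementation on each line, with no continuity assumption. If it is right-continuous on that line, the critical bid, when finite, yields a token in $T_+$.*

Both proofs are in Appendix B.

## 5 Conclusion

For real bids, the reduction to monotone aggregation has exactly two obstructions, and for Borel mechanisms neither affects the output outside a null set. Second prices can be defined for all agents from one seed, including for log-linear aggregation.

We have not characterized when exact payment monotonicity survives free jumps; there we obtain it only after an arbitrarily small change of payments. For fixed $m$, our bounds on the best stretch are $2-2/m$ and $2$. As in the original model, the incentive guarantees concern one token at a time.

## A Omitted Proofs from Section 3

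We use two standard facts about closed orders. A stronger form of the second is due to Levin [1983].

**Lemma A.1.** *Every $\succeq_i$-monotone sequence converges. There is a function $u_i:\Delta(T)\to[0,1]$ such that $x\succ_i y$ implies $u_i(x)>u_i(y)$.*

*Proof.* Let $x,y$ be subsequential limits of a nondecreasing sequence $(x_k)$. Closedness gives $x\succeq_i x_k$ for all $k$, and then $x\succeq_i y$. Likewise $y\succeq_i x$, so $x=y$. Compactness now gives convergence. Nonincreasing sequences are symmetric.

Let $U(x)=\{w:w\succeq_i x\}$, a nonempty closed set. Take a dense sequence $(w_k)_{k\ge1}$ in $\Delta(T)$ and put
$$u_i(x)=\sum_k2^{-k}\,d(w_k,U(x)).$$
If $x\succ_i y$, then $U(x)\subseteq U(y)$ and $y\in U(y)\setminus U(x)$. So each term for $x$ is at least the term for $y$, and strictly larger when $w_k$ is close to $y$. ∎

### Proof of Lemma 3.4

For each $i$ and $x\in\mathbb R_+$, fix a sequence $(x^k)_{k\ge 1}$ in $S_i$ as follows.

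- If $x\in S_i$, let $x^k=x$.
- If $x\notin S_i$ and $x>0$, take a nondecreasing sequence in the nonempty set $S_i\cap[0,x]$ that is eventually at least any given element of that set.
- If $x=0\notin S_i$, take a sequence decreasing to $0$.

We extend one coordinate at a time. Suppose $\tilde q$ is defined and monotone on $\mathbb R_+^{i-1}\times S_i\times\dots\times S_n$. Put
$$\tilde q(x,b_{-i})=\lim_k\tilde q(x^k,b_{-i}).$$
The limit exists by Lemma A.1, and values already defined are unchanged.

The sequence $(x^k)$ does not depend on $b_{-i}$. So the monotonicity relations of each agent $j\ne i$ hold term by term, and they pass to the limit because $\succeq_j$ is closed.

For agent $i$, let $x<y$. If $x>0$ or $x\in S_i$, then for each $k$ we have $x^k\le y^l$ for all large $l$. Otherwise, for all large $k$ we have $x^k\le y^1\le y^l$ for all $l$. In either case, letting $l\to\infty$ and then $k\to\infty$ gives $\tilde q(y,b_{-i})\succeq_i\tilde q(x,b_{-i})$.

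For $b_{-i}\in S_{-i}$, the limit property holds by construction. Since $S_i$ is unbounded or has a maximum, some $s\in S_i$ satisfies $s\ge x^k$ for all $k$. Then $\tilde q(s,b_{-i})\succeq_i\tilde q(x,b_{-i})$. ∎

### Proof of Lemma 3.5

We omit the subscript $i$. For $c\in C'$, put
$$\bar P(c)=\sup\{P(e):e\in C,\ e\preceq c\},$$
with value $\inf P(C)$ if the set is empty. This is finite by Lemma 3.4 and the lower bound on $P$. It is nondecreasing and extends $P$. Now assume the extra hypothesis, and let $c\prec c'$ in $C'$.

*Case 1: $c'\notin C$.* Since $c'$ is not the least element of $C'$, it comes from a positive bid. It is thus the limit of a nondecreasing sequence $e_k\in C$, which is not eventually constant. By closedness, not all $e_k$ satisfy $e_k\preceq c$. As $C'$ is a chain, $c\prec e_k\prec e_l\preceq c'$ for some $k<l$. Hence $\bar P(c)\le P(e_k)<P(e_l)\le\bar P(c')$.

*Case 2: $c'\in C$.* Suppose $\bar P(c)=P(c')$. If some element of $C$ lies below $c$, choose $e_k\preceq c$ in $C$ with $P(e_k)\uparrow P(c')$. Then $e_k\to c'$, so $c'\preceq c$, a contradiction.

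If no element of $C$ lies below $c$, then $P(c')=\inf P(C)$, so $c'$ is the least element of $C$. But $c$ is a limit of elements of $C$, so again $c'\preceq c$, a contradiction. ∎

### Proof of Theorem 3.3

**Necessity.** Suppose $\mathcal M$ is equivalent through $\pi$ to a monotone mechanism, and fix $i$. Then $\pi_i(a)\le\pi_i(a')$ implies $a\sqsubseteq_i a'$. So all labels of a lower class are strictly below all labels of a higher class, and the convex hulls of the sets $\pi_i(K)$ are disjoint as $K$ ranges over classes. A bossy class has at least two labels, so its hull contains a rational. This proves (C2).

Let $Y\subseteq\mathbb R_+$ contain one label from each class. Pairs of adjacent points of $Y$ span disjoint open intervals, so there are countably many such pairs. Let $Y_0$ be a countable dense subset of $Y$ containing all their endpoints. For each pair $x<y$ in $Y_0$, put into $D_i$ one opposing profile that distinguishes the corresponding classes.

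Given $x'<y'$ in $Y$, the interval $[x',y']$ contains two points $x<y$ of $Y_0$. This follows from adjacency if $Y\cap[x',y']$ is finite, and from density otherwise. Against the profile chosen for $x,y$, the corresponding distributions satisfy
$$c_{x'}\preceq_i c_x\prec_i c_y\preceq_i c_{y'}.$$
So $c_{x'}\ne c_{y'}$, which proves (C1).

If the equivalent mechanism is also payment monotone, then $z_i(a,b_{-i})\ge\tilde z_i(0,\pi_{-i}(b_{-i}))$ for all $a$. This is (C3).

**Sufficiency in (a).** Fix $i$, enumerate $D_i$ as $\beta_1,\beta_2,\dots$, and put
$$\varphi(a)=\sum_k2^{-k}\arctan z_i(a,\beta_k).$$
By payment monotonicity and (C1), $\varphi$ is constant on classes and strictly increasing from one class to a higher one. Enumerate the bossy classes as $K_1,K_2,\dots$, and put
$$\psi(a)=\varphi(a)+\sum_{k:\ K_k\text{ strictly below }a}2^{-k}+\sum_{k:\ a\in K_k}2^{-k}\frac a{1+a}.$$
The function $\psi$ is bounded and still strictly increasing across classes. It is injective on each bossy class and constant on every other class. Let $\pi_i$ be $\psi$ followed by the normalization of its range, and let $S_i=\pi_i(\mathbb R_+)$.

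Two bids with the same label give the same $q$ and the same $z$ against all opposing bids. Changing one coordinate at a time shows that
$$\tilde q(\pi(b))=q(b),\qquad \tilde z(\pi(b))=z(b)$$
are well defined on $\prod_iS_i$. There $\tilde q$ is monotone, because $\pi_i(a)\le\pi_i(a')$ implies $a\sqsubseteq_i a'$. Extend $\tilde q$ by Lemma 3.4, and extend $\tilde z$ arbitrarily.

**Sufficiency in (b), and (c).** Assume also (C3). We now extend $\tilde z_i$ separately on each line of $i$.

If $b_{-i}\notin S_{-i}$, no value is prescribed on the line, and we put $\tilde z_i=u_i(\tilde q)$.

If $b_{-i}\in S_{-i}$, the prescribed pairs of distribution and payment are those of a line of $\mathcal M$. They define a strictly increasing $P:C\to\mathbb R$ that is bounded below. We put $\tilde z_i=\bar P(\tilde q)$, using Lemma 3.5.

On every line of $i$, the distributions form a chain and $\tilde z_i$ is a nondecreasing function of the distribution. Without free jumps this function is strictly increasing, which is payment monotonicity. This proves (b). In general, $\tilde z_i+\varepsilon u_i(\tilde q)$ is a strictly increasing function of the distribution, which proves (c). ∎

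### Proof of Corollary 3.6

If two bids give the same distribution against all rational opposing profiles, they do so against all profiles, by taking limits in one coordinate at a time. So (C1) holds, and (C3) is immediate.

To exclude free jumps, fix a line and let $z_i(a_k)\uparrow z_i(a)$. The sequence $q(a_k)$ is nondecreasing, so it has a limit $e\preceq_i q(a)$. A distribution on the line priced below $z_i(a)$ lies below some $q(a_k)$, and hence below $e$. Every other distribution on the line lies above $q(a)$.

The closed sets $\{y:y\preceq_i e\}$ and $\{y:y\succeq_i q(a)\}$ therefore cover the connected set $q(\mathbb R_+)$, and both meet it. They must intersect, which forces $e=q(a)$. Now apply Theorem 3.3(b). ∎

### Proof of Theorem 3.10

We use the Jankov–von Neumann theorem in the following form. A Borel map $\varphi:\mathbb R_+\to\mathbb R$ has a right inverse $g:\varphi(\mathbb R_+)\to\mathbb R_+$ such that $g\circ\varphi$ is measurable for the completion of every Borel probability measure [Kechris 1995, Theorems 18.1 and 21.10].

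Let $B_1,\dots,B_n$ be independent with laws $\mu_1,\dots,\mu_n$. We construct maps $s_1,\dots,s_n$ in this order. Given $s_1,\dots,s_{i-1}$, put
$$W_i=\big(s_1(B_1),\dots,s_{i-1}(B_{i-1}),B_{i+1},\dots,B_n\big),\qquad \varphi_i(a)=\mathbb E\,\arctan z_i(a,W_i).$$
The function $\varphi_i$ is bounded and Borel. Let $g_i$ be a right inverse as above, and let $s_i=g_i\circ\varphi_i$.

If $a\sqsubseteq_i a'$, then $z_i(a,\cdot)\le z_i(a',\cdot)$ everywhere. Since $\sqsubseteq_i$ is complete, this has two consequences.

1. If $\varphi_i(a)<\varphi_i(a')$, then $a\sqsubseteq_i a'$.
2. If $\varphi_i(a)=\varphi_i(a')$, then $z_i(a,W_i)=z_i(a',W_i)$ almost surely. By payment monotonicity, $q(a,W_i)=q(a',W_i)$ almost surely.

Apply the second with $a'=s_i(a)$, for each $a$. Since $B_i$ is independent of $W_i$, Fubini's theorem gives $q(B_i,W_i)=q(s_i(B_i),W_i)$ almost surely. Chaining these $n$ equalities yields
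$$q(B_1,\dots,B_n)=q(s_1(B_1),\dots,s_n(B_n))\quad\text{almost surely}.$$

By the first consequence, the map $x\mapsto q(g_1(x_1),\dots,g_n(x_n))$ is monotone on $\prod_i\varphi_i(\mathbb R_+)$. Normalize each factor, and let $\pi_i$ be $\varphi_i$ followed by that normalization. Lemma 3.4 gives a monotone $\tilde q$ with $\tilde q(\pi(b))=q(s_1(b_1),\dots,s_n(b_n))$ for every $b$. Finally, $\tilde z_i=u_i(\tilde q)$ is payment monotone. ∎

## B Omitted Proofs from Section 4

### Proof of Theorem 4.3

The variables $r_t/q_t(b)$ are independent exponentials with rates $q_t(b)$, where rate $0$ means the value $\infty$. So token $t$ has the smallest one with probability $q_t(b)$, and $\sigma^*$ implements $q$.

*Critical bids.* Fix a line and a seed. Suppose $a<a'$, $\sigma^*(a,r)=u\in T_+$ and $\sigma^*(a',r)=o\in T_-$. Then
$$\frac{q_u(a)}{r_u}\ge\frac{q_o(a)}{r_o},\qquad \frac{q_o(a')}{r_o}\ge\frac{q_u(a')}{r_u}.$$
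Both left sides are positive. At least one inequality is strict, because a fixed tie-breaking order cannot favor both $u$ over $o$ and $o$ over $u$. Multiplying gives
$$q_u(a)\,q_o(a')>q_o(a)\,q_u(a').\tag{2}$$
This violates odds monotonicity. Hence an odds-monotone rule has critical bids for every seed.

Conversely, suppose (2) holds for some $a<a'$, $u\in T_+$ and $o\in T_-$. Choose $r_o/r_u$ strictly between $q_o(a)/q_u(a)$ and $q_o(a')/q_u(a')$, the latter possibly infinite. Take all other $r_t$ sufficiently large. On a nonempty open set of seeds, the output is then $u$ at $a$ and $o$ at $a'$. So $\sigma^*$ does not have critical bids.

*Stretch.* We reproduce the computation of Angel and Spinka [2019]. Let $x=q(a)$, $y=q(a')$ and $\delta=d(x,y)$. If $x_t,y_t>0$, then up to a null event both outputs equal $t$ exactly when $r_s>r_t\max(x_s/x_t,\,y_s/y_t)$ for all $s\ne t$. This has probability
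$$\Big(\sum_s\max(x_s/x_t,\ y_s/y_t)\Big)^{-1}\ge\frac{\min(x_t,y_t)}{\sum_s\max(x_s,y_s)}=\frac{\min(x_t,y_t)}{1+\delta}.$$
Summing over $t$, the outputs agree with probability at least $(1-\delta)/(1+\delta)\ge1-2\delta$. ∎

### Proof of Theorem 4.5

Identify $m$ of the tokens with $[m]$. For $i\le m$, let $w_i$ be uniform on $[m]\setminus\{i\}$, so that $d(w_i,w_j)=1/(m-1)$ for $i\ne j$. Let $\varepsilon>0$, and take any profile with $d(p_i,w_i)<\varepsilon$ for all $i\le m$. It can be chosen with full support.

Suppose $q$ is responsive and $\sigma$ has stretch $\alpha$ on all lines. Let $\mathbf e_j$ be the $j$-th unit vector. By responsiveness, we can choose bids $L_1,\dots,L_m$ in turn so that $q(L_j\mathbf e_j)$ and all $q(L_i\mathbf e_i+L_j\mathbf e_j)$ with $i<j$ are within $\varepsilon$ of $w_j$. Put $X_j=\sigma(L_j\mathbf e_j,r)$.

For $i<j$, the profile $L_i\mathbf e_i+L_j\mathbf e_j$ shares a line of agent $j$ with $L_i\mathbf e_i$, and a line of agent $i$ with $L_j\mathbf e_j$. Therefore
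$$\Pr[X_i\ne X_j]\le\alpha\Big(\frac1{m-1}+2\varepsilon\Big)+2\alpha\varepsilon .$$

With probability at least $1-m\varepsilon$, we have $X_j\in[m]\setminus\{j\}$ for all $j$. In that event the $X_j$ are not all equal, so at least $m-1$ pairs disagree. Hence
$$(1-m\varepsilon)(m-1)\le\binom m2\,\alpha\Big(\frac1{m-1}+4\varepsilon\Big).$$
As $\varepsilon\to0$ this becomes $\alpha\ge2-2/m$. It therefore fails for some $\varepsilon$ depending only on $\alpha$ and $m$. ∎

### Proof of Proposition 4.6

We use the parametrization by total mass from Dütting et al., and interpolate across its jumps. If $T_-$ is empty, then $q(0)=p_i$ and $q$ is constant on the line, so a sampler that ignores the bid works. Assume $T_-$ is nonempty.

Let $U$ be $T_+$ or $T_-$. By (1), the vectors $(q_t(a))_{t\in U}$, together with the zero vector, form a chain in the coordinatewise order. Each is thus determined by the sum $x$ of its coordinates; call it $G(x)$. Every coordinate of $G$ is nondecreasing and $1$-Lipschitz.

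Extend $G$ to the closure of its domain by continuity, and affinely across the gaps. Beyond the largest point of the closure, add the further mass to one fixed coordinate. This gives a nondecreasing Lipschitz map $G:[0,1]\to\mathbb R_+^U$ with $G(0)=0$ and $\sum_tG_t(x)=x$. Its derivative lies in $\Delta(U)$ almost everywhere, and $G$ is the integral of its derivative. Denote the derivatives for $T_+$ and $T_-$ by $\kappa^+$ and $\kappa^-$, defined arbitrarily on the exceptional null sets.

The seed consists of a uniform $x\in(0,1)$ and tokens $u\sim\kappa^+(x)$ and $o\sim\kappa^-(1-x)$. Output $u$ if $x\le Q(a)$, and $o$ otherwise. Since $Q$ is nondecreasing, this sampler is stable.

A token $t\in T_+$ is output with probability $\int_0^{Q(a)}\kappa_t^+=q_t(a)$. A token $t\in T_-$ is output with probability $\int_0^{1-Q(a)}\kappa_t^-=q_t(a)$. If $Q$ is right-continuous, the set $\{a:Q(a)\ge x\}$ contains its infimum whenever it is nonempty. ∎
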